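\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Lower Bounds for the Heat Trace of a Surface With an Arbitrary Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study Morpurgo's conjecture that, among metrics of a given area on the two sphere,
the round metric minimizes the heat trace $Z(t)$ for every $t>0$. We prove the conjectured
inequality up to the factor $2/e$, for all metrics and all times, and in the presence of an
arbitrary smooth potential. For the Laplacian of a metric with curvature at most $\kappa$, the
factor can be replaced by $e^{-\sqrt{\kappa t}}$. For metrics with a circle symmetry on the sphere
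or the torus we prove the bound $Z(t)\geq \mathrm{Area}/4\pi t$, in which the constant is optimal.
We do not prove the full conjecture.
\end{abstract}

\section{Introduction}
In this paper we bound the heat trace $Z(t)=\Tr e^{-t\triangle}$ of a closed surface from below in
terms of its area and genus. The problem we have in view is the conjecture of Morpurgo that on the
two sphere $Z(t)\geq Z_*(t)$ for all $t>0$, where $Z_*$ is the heat trace of the round metric of the
same area. Morpurgo proved a local version of this inequality \cite{mor}, and the theorem of Hersch
\cite{her} implies it for all $t$ beyond a threshold depending on the metric. Fischetti, Wallis and
Wiseman \cite{fww} found numerical evidence for it among surfaces of revolution, also when a
multiple of the curvature is added to $\triangle$. To our knowledge, the best available estimate
that is uniform in both the metric and the time is $Z\geq \frac12 Z_*$. It follows from the sharp
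eigenvalue bounds of Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{knpp}, and no better
constant can be obtained by estimating the eigenvalues one at a time. We show that
$Z>\frac2e Z_*$, where $2/e=0.735\ldots$, and that $Z(t)\geq e^{-\sqrt{\kappa t}}Z_*(t)$ if the
curvature is at most $\kappa$. The second estimate is asymptotically sharp as $t\to0$. It uses an
upper bound for the curvature, whereas the heat kernel comparison theorem of Cheeger and Yau
\cite{cy} needs a lower bound. For metrics with a circle symmetry on the sphere or the torus we show,
without any curvature assumption, that the leading term of the small time expansion of $Z(t)$ is a
lower bound at all times. These results fall short of the conjecture, and we do not claim that $2/e$
is optimal.

The tools we use are known ones. Domination of heat semigroups \cite{hsu, sim} is often used to bound
the dimension of a space of harmonic sections by a scalar heat trace (cf. \cite{ber}). We read this
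inequality in the other direction, for a line bundle whose curvature is adapted to the metric and
the potential and whose degree is adapted to the time. Its lowest states are counted by the
Riemann-Roch theorem, in the manner of Aharonov and Casher \cite{ac}. For the higher states we turn
into an inequality the recursion which gives the Landau levels in constant curvature (cf.
\cite{pri}). In the symmetric case we average over flat connections and apply a one dimensional
inequality of Glaser, Grosse and Martin \cite{ggm} and Schmincke \cite{sch}.

\section{Preliminaries} \label{preliminaries}

Throughout, $\Sigma$ is a closed, connected, oriented surface of genus $\gamma$ with a smooth metric
$g$, area form $dA$ and Gaussian curvature $K$. Rescaling $g$ amounts to rescaling $t$, so we assume
that \emph{the area of $\Sigma$ is $4\pi$}. Let $\triangle=d^*d$ be the Laplacian on functions, with
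eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$. For a real function
$V\in C^\infty(\Sigma)$ and $t>0$ we set
\[
Z_V(t)=\Tr e^{-t(\triangle+V)}, \qquad \overline V=\frac1{4\pi}\int_\Sigma V\,dA,
\]
and we write $Z(t)$ when $V=0$. One has $tZ_V(t)\to1$ as $t\to0$ \cite{gil}. The heat trace of the
round sphere is
\[
Z_*(t)=\sum_{\ell\geq0}(2\ell+1)e^{-t\ell(\ell+1)}.
\]

\begin{lemma} \label{round}
For all $t>0$,
\[
Z_*(t)\leq\frac1{1-e^{-t}}\leq\frac{e^{t/2}}{t}.
\]
\end{lemma}
\begin{proof}
There are $2\ell+1$ integers $j$ with $\ell^2\leq j<(\ell+1)^2$, and their mean is $\ell(\ell+1)$. By
convexity, $(2\ell+1)e^{-t\ell(\ell+1)}$ is at most the sum of $e^{-tj}$ over these integers. Summing
over $\ell$ gives the first inequality. The second is equivalent to $t\leq2\sinh(t/2)$.
\end{proof}

\begin{remark}
On the sphere of area $4\pi$, the supremum of $\lambda_k$ over all metrics is $2k$ \cite{knpp}.
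Estimating $Z$ term by term therefore gives exactly $Z(t)\geq(1-e^{-2t})^{-1}$. The ratio of this
bound to $Z_*(t)$ is at least $1/2$ by Lemma \ref{round}, and tends to $1/2$ as $t\to0$.
\end{remark}

Next, let $E$ be a Hermitian line bundle on $\Sigma$ with a unitary connection $\nabla$. We write its
curvature form as $-i\beta\,dA$ and call the real function $\beta$ the curvature of $E$. Then
\[
\deg E=\frac1{2\pi}\int_\Sigma\beta\,dA.
\]
The metric and the orientation determine a complex structure on $\Sigma$. With the Levi-Civita
connection, the bundle $\Lambda^{0,1}$ of $(0,1)$-forms is isomorphic to the holomorphic tangent
bundle. It has curvature $K$ and degree $2-2\gamma$.

\begin{lemma} \label{prescribe}
Let $\beta\in C^\infty(\Sigma)$ be real, with $\int_\Sigma\beta\,dA=2\pi q$ for an integer $q$. Then
$\beta$ is the curvature of a unitary connection on a Hermitian line bundle of degree $q$.
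\end{lemma}
\begin{proof}
Take a Hermitian line bundle of degree $q$ and a unitary connection $\nabla^0$ on it, with curvature
$\beta^0$. The form $(\beta-\beta^0)\,dA$ has integral zero, so it equals $d\eta$ for a real one form
$\eta$. The connection $\nabla^0-i\eta$ has curvature $\beta$.
\end{proof}

\section{Magnetic Laplacians and $Z(t)$} \label{magnetic}

This section collects the facts about the operators $\nabla^*\nabla$ that we need. The first is the
Kato-Simon inequality \cite{hsu, sim}; for the version on an arbitrary Riemannian manifold see
\cite[Chapter VII]{gun}. Let $\Omega\subset\Sigma$ be a connected open set, let $E$ be a Hermitian
line bundle with a unitary connection over $\Omega$, and let $H_E$ be the Friedrichs extension of
$\nabla^*\nabla+V$ defined on $C_c^\infty(\Omega,E)$. Let $H_\Omega$ be the Dirichlet realization of
$\triangle+V$ on $\Omega$. The inequality states that
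\begin{equation} \label{kato}
|e^{-tH_E}u|\leq e^{-tH_\Omega}|u|, \qquad u\in L^2(\Omega,E),\quad t>0.
\end{equation}

\begin{proposition} \label{domination}
With this notation, $\Tr e^{-tH_E}\leq Z_V(t)$ for all $t>0$.
\end{proposition}
\begin{proof}
By \eqref{kato} and the monotonicity of Dirichlet heat kernels in the domain, the modulus of the
integral kernel of $e^{-tH_E/2}$ is at most the kernel of $e^{-t(\triangle+V)/2}$. The two traces are
the squares of the $L^2$ norms of these kernels.
\end{proof}

Now let $E$ be defined on all of $\Sigma$, with curvature $\beta$, and set
\[
E'=E\otimes\Lambda^{0,1}, \qquad
D_E=\sqrt2\,\nabla^{0,1}:C^\infty(\Sigma,E)\to C^\infty(\Sigma,E').
\]
The bundle $E'$ has curvature $\beta+K$. The operator $D_E$ is elliptic, and the Riemann-Roch theorem
says that
\begin{equation} \label{rr}
\ind D_E=\deg E+1-\gamma.
\end{equation}
We record the Bochner-Kodaira formulas with our sign conventions.

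\begin{lemma} \label{bochner}
One has
\[
D_E^*D_E=\nabla^*\nabla-\beta, \qquad D_ED_E^*=D_{E'}^*D_{E'}+2(\beta+K).
\]
\end{lemma}
\begin{proof}
Let $e_1,e_2$ be a local oriented orthonormal frame with dual frame $e^1,e^2$, and use the unit
section $(e^1-ie^2)/\sqrt2$ of $\Lambda^{0,1}$. In terms of the covariant derivatives on $E$ and on
$E'$ respectively, $D_E=\nabla_1+i\nabla_2$ and $D_E^*=-(\nabla_1-i\nabla_2)$. Hence
\[
D_E^*D_E=\nabla^*\nabla-i(\nabla^2_{1,2}-\nabla^2_{2,1}), \qquad
D_ED_E^*=\nabla^*\nabla+i(\nabla^2_{1,2}-\nabla^2_{2,1}).
\]
The expression in parentheses is multiplication by $-i\beta$ on $E$ and by $-i(\beta+K)$ on $E'$.
This gives the first formula, and also $D_ED_E^*=\nabla^*\nabla+\beta+K$. Applying the first formula
to $E'$ gives the second.
\end{proof}

\begin{lemma} \label{recursion}
Let $Y_E(t)=\Tr e^{-tD_E^*D_E}$. If $c$ is a constant with $\beta+K\leq c$ on $\Sigma$, then
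\[
Y_E(t)\geq \deg E+1-\gamma+e^{-2ct}\,Y_{E'}(t).
\]
\end{lemma}
\begin{proof}
The operators $D_E^*D_E$ and $D_ED_E^*$ have the same non-zero eigenvalues, with the same
multiplicities. Thus
\[
Y_E(t)=\ind D_E+\Tr e^{-tD_ED_E^*}.
\]
By Lemma \ref{bochner} and the min-max principle, each eigenvalue of $D_ED_E^*$ exceeds the
corresponding eigenvalue of $D_{E'}^*D_{E'}$ by at most $2c$. It remains to use \eqref{rr}.
\end{proof}

\section{The Estimation of $Z(t)$} \label{estimation}

We now apply Proposition \ref{domination} with three choices of the connection.

\subsection{The lowest level.}

Here the curvature of the bundle is chosen so that all holomorphic sections are eigensections with
the same eigenvalue.

\begin{lemma} \label{lowest}
For every integer $N\geq1$ and every $t>0$,
\[
Z_V(t)\geq e^{-t(\overline V+\gamma/2)}\,Ne^{-(N-1)t/2}.
\]
\end{lemma}
\begin{proof}
Let $q=N-1+\gamma$ and $\beta=q/2+\overline V-V$. The integral of $\beta$ is $2\pi q$, so by Lemma
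\ref{prescribe} it is the curvature of a bundle $E$ of degree $q$. By Lemma \ref{bochner},
\[
\nabla^*\nabla+V=D_E^*D_E+\frac q2+\overline V.
\]
By \eqref{rr}, the kernel of $D_E$ has dimension at least $N$. Hence $q/2+\overline V$ is an
eigenvalue of $H_E$ of multiplicity at least $N$, and Proposition \ref{domination} applies.
\end{proof}

The next lemma carries out the choice of $N$.

\begin{lemma} \label{choice}
For every $t>0$ there is an integer $N\geq1$ such that
\[
Ne^{-(N-1)t/2}>\frac2e\cdot\frac1{1-e^{-t}}.
\]
\end{lemma}
\begin{proof}
Put $h=t/2$, $y_0=h/(e^h-1)$ and $f(y)=ye^{-y}$. Since $y_0+h=y_0e^h$, we have $f(y_0+h)=f(y_0)$. As
$\log f$ is concave, $f\geq f(y_0)$ on $[y_0,y_0+h]$. This interval contains $Nh$ for some integer
$N\geq1$, and then
\[
Ne^{-(N-1)h}=\frac{e^h}{h}f(Nh)\geq\frac{e^{-y_0}}{1-e^{-h}}
=\frac{e^{-y_0}(1+e^{-h})}{1-e^{-t}}.
\]
With $v=h/2$ we have $y_0=v\coth v-v$ and $1+e^{-h}=2e^{-v}\cosh v$. The last numerator is therefore
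$2e^{F(v)}$, where
\[
F(v)=\log\cosh v-v\coth v.
\]
Now $F(v)\to-1$ as $v\to0$, and
\[
F'(v)=\frac{v-\tanh v}{\sinh^2v}>0.
\]
Hence $F(v)>-1$.
\end{proof}

\subsection{The higher levels.}

An upper bound for $K$ allows us to keep the states above the lowest level.

\begin{lemma} \label{higher}
Suppose that $\Sigma$ is a sphere and that $K\leq\kappa$. Then for every integer $q\geq0$ and every
$t>0$,
\begin{equation} \label{tower}
Z(t)\geq\sum_{j\geq0}(q+2j+1)\exp\Big(-\frac{(2j+1)qt}{2}-\kappa t\,j(j+1)\Big).
\end{equation}
If $q\geq1$ and $x=qt/2$, then
\begin{equation} \label{summed}
Z(t)\geq\frac1t\exp\Big(-\frac{x^2}{6}-\frac{\kappa t}{2x^2}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $E_0$ be a bundle of degree $q$ with constant curvature $q/2$, and let $E_{j+1}=E_j'$. The bundle
$E_j$ has degree $q+2j$ and curvature $q/2+jK$. By Proposition \ref{domination} and Lemma
\ref{bochner},
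\[
Z(t)\geq e^{-qt/2}\,Y_{E_0}(t),
\]
and by Lemma \ref{recursion},
\[
Y_{E_j}(t)\geq q+2j+1+e^{-t(q+2(j+1)\kappa)}\,Y_{E_{j+1}}(t), \qquad j\geq0.
\]
Iterating finitely many times and dropping the last trace, which is positive, we find that $Z(t)$
is at least as large as each partial sum of \eqref{tower}. This proves \eqref{tower}.

For $q\geq1$, the numbers $p_j=2e^{-(2j+1)x}\sinh x$ form a geometric probability distribution on
$j\geq0$, and
\[
\sum_{j\geq0}j(j+1)\,p_j=\frac{2e^{-2x}}{(1-e^{-2x})^2}=\frac1{2\sinh^2x}.
\]
We replace $q+2j+1$ by $q=2x/t$ in \eqref{tower} and apply Jensen's inequality to obtain
\[
Z(t)\geq\frac{x}{t\sinh x}\sum_{j\geq0}p_j\,e^{-\kappa t\,j(j+1)}
\geq\frac{x}{t\sinh x}\exp\Big(-\frac{\kappa t}{2\sinh^2x}\Big).
\]
By the Gauss-Bonnet theorem $\kappa\geq1$, and \eqref{summed} follows from
$x\leq\sinh x\leq xe^{x^2/6}$.
\end{proof}

Note that \eqref{tower} is an equality for the round metric when $q=0$ and $\kappa=1$.

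\subsection{Metrics with a circle symmetry.}

Let $U$ be a bounded real function on $\mathbb R$ with $\int(1+|x|)|U(x)|\,dx<\infty$, and let
$-\mu_j^2$, $\mu_j>0$, be the negative eigenvalues of $-d^2/dx^2-U$ on $L^2(\mathbb R)$. The
inequality of \cite{ggm, sch}, in which $U$ may change sign, is
\[
\sum_j\mu_j\geq\frac14\int_{\mathbb R}U\,dx.
\]
For $\xi\in\mathbb R$, let $n_U(\xi)$ be the number of $j$ with $\mu_j>|\xi|$. It is the maximal
dimension of a subspace of $C_c^\infty(\mathbb R)$ on which the form
\begin{equation} \label{oned}
\int\big(|f'|^2+(\xi^2-U)|f|^2\big)\,dx
\end{equation}
is negative definite. In this notation the inequality reads
\begin{equation} \label{ggm}
\int_0^1\sum_{m\in\mathbb Z}n_U(m+\alpha)\,d\alpha=\int_{\mathbb R}n_U(\xi)\,d\xi
=2\sum_j\mu_j\geq\frac12\int_{\mathbb R}U\,dx.
\end{equation}
We shall also use that if a selfadjoint operator $H$ is bounded below and has discrete spectrum, and
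$N(H,\lambda)$ is the number of its eigenvalues less than $\lambda$, then
\begin{equation} \label{laplace}
\Tr e^{-tH}=t\int_{\mathbb R}e^{-t\lambda}N(H,\lambda)\,d\lambda.
\end{equation}

\begin{lemma} \label{symmetric}
Suppose that $\Sigma$ is a sphere or a torus, and that $g$ and $V$ are invariant under a non-trivial
smooth circle action. Then $Z_V(t)\geq e^{-t\overline V}/t$ for all $t>0$.
\end{lemma}
\begin{proof}
Suppose first that $\Sigma$ is a sphere. After uniformization the circle acts through a compact
group of M\"obius transformations, which is conjugate to the group of rotations about an axis. On the
complement $\Omega$ of the two poles we therefore have
\[
g=W(x)(dx^2+dy^2), \qquad V=V(x), \qquad x\in\mathbb R,\quad y\in\mathbb R/2\pi\mathbb Z,
\]
where $W(x)=O(e^{-2|x|})$ and $\int W\,dx=2$. For $0\leq\alpha\leq1$, let $H_\alpha$ be the operator
$H_E$ for the trivial bundle over $\Omega$ with the connection $d+i\alpha\,dy$. For
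$\lambda\in\mathbb R$ put $U_\lambda=(\lambda-V)W$.

On a section $f(x)e^{imy}$, the form of $H_\alpha-\lambda$ is $2\pi$ times \eqref{oned}, with
$\xi=m+\alpha$ and $U=U_\lambda$. Sections with different $m$ are orthogonal for this form. Hence
\[
N(H_\alpha,\lambda)\geq\sum_{m\in\mathbb Z}n_{U_\lambda}(m+\alpha).
\]
By Proposition \ref{domination} and \eqref{laplace}, for every $\alpha$,
\[
Z_V(t)\geq t\int_{\overline V}^\infty e^{-t\lambda}\sum_{m\in\mathbb Z}n_{U_\lambda}(m+\alpha)\,d\lambda.
\]
We integrate over $\alpha$ and use \eqref{ggm}. Since $\frac12\int U_\lambda\,dx=\lambda-\overline V$,
we get
\[
Z_V(t)\geq t\int_{\overline V}^\infty e^{-t\lambda}(\lambda-\overline V)\,d\lambda
=\frac{e^{-t\overline V}}{t}.
\]

Suppose now that $\Sigma$ is a torus. After uniformization the circle acts by translations. We may
thus write $\Sigma$ as the quotient of $\mathbb R^2$ by the lattice generated by $(0,2\pi)$ and a
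vector $(b,a)$ with $b>0$, in such a way that $g=W(x)(dx^2+dy^2)$ and $V=V(x)$. Here $W$ and $V$ have
period $b$, and $\int_0^bW\,dx=2$.

For an integer $p\geq1$, let $\Sigma_p$ be the cyclic cover corresponding to the sublattice generated
by $(0,2\pi)$ and $(pb,pa)$. Let $H_{p,\alpha}$ be the operator $\nabla^*\nabla+V$ on $\Sigma_p$ for
the lifted metric and potential and the connection $d+i\alpha\,dy$. Decomposing it according to the
characters of the covering group, we obtain the operators $H_E$ of $p$ flat line bundles on $\Sigma$.
By Proposition \ref{domination},
\begin{equation} \label{cover}
\Tr e^{-tH_{p,\alpha}}\leq p\,Z_V(t).
\end{equation}

Let $U_{p,\lambda}$ be equal to $(\lambda-V)W$ on $[0,pb]$ and to zero elsewhere, and let
$M_\lambda=\max|(\lambda-V)W|^{1/2}$. Take a subspace of dimension $n_{U_{p,\lambda}}(\xi)$ on which
\eqref{oned}, with $U=U_{p,\lambda}$, is negative definite. The integrand is non-negative outside
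$[0,pb]$. So restriction to this interval is injective on the subspace, and the integral over
$[0,pb]$ is negative definite on the image. Imposing $f(0)=f(pb)=0$ lowers the dimension by at most
two, and for such $f$ the function $f(x)e^{imy}$ on $0\leq x\leq pb$ defines an element of
$H^1(\Sigma_p)$. Therefore
\[
N(H_{p,\alpha},\lambda)\geq\sum_{m\in\mathbb Z}\max\big\{n_{U_{p,\lambda}}(m+\alpha)-2,\,0\big\}.
\]
We have $n_{U_{p,\lambda}}(\xi)=0$ for $|\xi|\geq M_\lambda$. By \eqref{ggm}, the integral of the
right hand side over $0\leq\alpha\leq1$ is thus at least $p(\lambda-\overline V)-4M_\lambda$. Together
with \eqref{laplace} and \eqref{cover}, this gives
\[
Z_V(t)\geq\frac{e^{-t\overline V}}{t}-\frac{4t}{p}\int_{\overline V}^\infty e^{-t\lambda}M_\lambda\,d\lambda.
\]
The last integral is finite and does not depend on $p$, so we can let $p\to\infty$.
\end{proof}

\section{Comparison of $Z(t)$ With the Round Sphere}

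The estimates of Section \ref{estimation} give the following bounds, in which the metric enters only
through its area and the potential only through its mean.

\begin{theorem} \label{general}
Let $\Sigma$ be a closed, connected, oriented surface of genus $\gamma$ with a smooth metric of area
$4\pi$, and let $V\in C^\infty(\Sigma)$ be real. Then for all $t>0$,
\begin{equation} \label{allgenus}
Z_V(t)>\frac2e\cdot\frac{e^{-t(\overline V+\gamma/2)}}{1-e^{-t}}.
\end{equation}
If $\gamma\leq1$ and the metric and the potential are invariant under a non-trivial smooth circle
action, then for all $t>0$,
\begin{equation} \label{weyl}
Z_V(t)\geq\frac{e^{-t\overline V}}{t},
\end{equation}
and the right hand side of \eqref{weyl} cannot be multiplied by a constant greater than one.
\end{theorem}
\begin{proof}
The bound \eqref{allgenus} follows from Lemmas \ref{lowest} and \ref{choice}, and \eqref{weyl} is
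Lemma \ref{symmetric}. The last assertion holds because $tZ_V(t)\to1$ as $t\to0$.
\end{proof}

We can now state the comparison with the round metric. In its first part one may take $V=cK$ for any
real $c$. Then $\overline V=c$ by the Gauss-Bonnet theorem, and $e^{-ct}Z_*(t)$ is the heat trace of
$\triangle+cK$ on the round sphere. So the statement covers all the scalar operators considered in
\cite{fww}.

\begin{theorem} \label{maintheorem}
Let $g$ be a smooth metric of area $4\pi$ on the two sphere. For every real $V\in C^\infty(S^2)$ and
every $t>0$,
\begin{equation} \label{main1}
Z_V(t)>\frac2e\,e^{-t\overline V}Z_*(t).
\end{equation}
If the curvature of $g$ satisfies $K\leq\kappa$, then for every $t>0$,
\begin{equation} \label{main2}
Z(t)\geq e^{-\sqrt{\kappa t}}\,Z_*(t).
\end{equation}
\end{theorem}
\begin{proof}
The bound \eqref{main1} follows from \eqref{allgenus} with $\gamma=0$ and Lemma \ref{round}.

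To prove \eqref{main2}, put $s=\kappa t$. Since $\kappa\geq1$, we have $t\leq s$. If $s\geq1/10$,
then $\sqrt s>0.31>1-\log2$. Hence $e^{-\sqrt s}<2/e$, and \eqref{main2} follows from \eqref{main1}.

Suppose that $s<1/10$, and let $x_0=(3s)^{1/4}$, so that $x_0<1$ and
\[
\frac{x_0^2}{6}+\frac{s}{2x_0^2}=\sqrt{\frac s3}.
\]
Choose an integer $q\geq1$ such that $x=qt/2$ lies in $[x_0,x_0+t/2]$. Then
\[
\frac{x^2}{6}+\frac{s}{2x^2}\leq\sqrt{\frac s3}+\frac{x_0t}{6}+\frac{t^2}{24}
\leq\sqrt{\frac s3}+\frac t4.
\]
By \eqref{summed} and the bound $Z_*(t)\leq e^{t/2}/t$ of Lemma \ref{round},
\[
\log\frac{Z(t)}{Z_*(t)}\geq-\sqrt{\frac s3}-\frac{3t}{4}
\geq-\Big(\frac1{\sqrt3}+\frac{3}{4\sqrt{10}}\Big)\sqrt s\geq-\sqrt s.
\qedhere
\]
\end{proof}

\end{document}
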